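# Hadamard well-posedness in $H^3$ for compressible liquids with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional free-boundary compressible Euler equations with surface tension are locally well-posed for velocity and pressure in $H^3$, on general bounded domains and with arbitrary vorticity. The solution is unique among all classical solutions and depends continuously on the data in the topology of the data. We also prove that the vanishing surface tension limit towards a $C^3$ flow satisfying the Taylor sign condition has exact order $\sigma$ in the energy norm, for initial errors of that order and as long as the capillary flow stays near the limit.

## 1. Introduction

A barotropic liquid occupying a bounded domain $\Omega_t\subset\mathbb R^3$, with boundary $\Gamma_t$ and outer normal $n$, obeys
$$
\kappa(p)D_tp+\operatorname{div}u=0,\quad \rho(p)D_tu+\nabla p=0\ \text{ in }\Omega_t,\qquad p=\sigma H,\quad V=u\cdot n\ \text{ on }\Gamma_t. \tag{1.1}
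$$
Here $D_t=\partial_t+u\cdot\nabla$, $V$ is the normal velocity of $\Gamma_t$, and $H$ is the sum of its principal curvatures. The density $\rho:I\to(0,\infty)$ is any smooth function with $\rho'>0$ on an open interval $I$, and $\kappa=\rho'/\rho$. This includes the law $p=\alpha\rho^\gamma-\beta$.

A solution is *classical* if $\bigcup_t\{t\}\times\Gamma_t$ is a $C^2$ hypersurface transversal to the time slices, and $u,p$ are $C^1$ up to the boundary, with $p$ taking values in $I$.

### 1.1. Previous results

* Coutand, Hole and Shkoller [4] proved existence for $\sigma>0$ with velocity and density in $H^4$. Their uniqueness theorem requires one more derivative. They also obtained the limit $\sigma\to0$ under the Taylor sign condition.
* C. Luo and J. Zhang [11] proved existence and uniqueness in $H^4$ for a fluid layer, with stability in a norm one derivative weaker, and obtained the incompressible and zero surface tension limits. In both [4] and [11], the limit $\sigma\to0$ is obtained by compactness.
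* Disconzi and Kukavica [6] obtained *a priori estimates* in $H^3$ for smooth solutions with flat initial surface. Their bounds also depend on $\|\operatorname{curl}u_0\|_{H^{5/2+\delta}}$, on $\|(u_0,\rho_0)\|_{H^3(\Gamma_0)}$, and on a boundary norm of $\Delta\operatorname{div}u_0$.
* In *two* dimensions, Huang, Li and Wang [8] proved existence and uniqueness with density in $H^3$, in the presence of contact points.
* For $\sigma=0$, T. Luo and R. Zhang [12] proved Hadamard well-posedness with velocity in $H^s$, enthalpy in $H^{s+1/2}$ and divergence in $H^{s-1/2}$, for $s>3$.

To our knowledge, for $\sigma>0$ in three dimensions, neither existence below $H^4$ nor continuous dependence in the topology of the data was known.

### 1.2. Results

Fix a smooth bounded connected domain $\Omega$ with boundary $\Gamma$ and outer normal $\nu$. A *triple* is an element
$$(\Phi_0,w_0,q_0)\in H^5(\Omega)\times H^3(\Omega)\times H^3(\Omega)$$
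such that $\Phi_0$ is an orientation-preserving embedding of $\overline\Omega$ and $q_0(\overline\Omega)\subset I$. It represents the data $\Omega_0=\Phi_0(\Omega)$, $u_0=w_0\circ\Phi_0^{-1}$, $p_0=q_0\circ\Phi_0^{-1}$. Thus $\Gamma_0$ is of class $H^{9/2}$, the regularity dictated by $\sigma H=p_0\in H^{5/2}(\Gamma_0)$.

Let $\mathcal D$ be the set of triples satisfying
$$D_t^j(p-\sigma H)|_{t=0}=0\ \text{ on }\Gamma_0\quad(j=0,1,2),\tag{C1}$$
$$Z:=(\partial_n\operatorname{div}u_0)\circ\Phi_0\in H^1(\Gamma).\tag{C2}$$
In (C1), time derivatives are eliminated through the equations. In particular, $D_t^jH\in H^{3/2-j}$ is the formal $j$-th derivative at $t=0$ of the mean curvature of the surface $x+tu_0-\frac{t^2}{2}\rho^{-1}\nabla p_0$, $x\in\Gamma_0$. Condition (C2) is the $H^3$ counterpart of the term $|v_{ttt}\cdot n|_{H^1}$ in the energy of [4].

We give $\mathcal D$ the metric induced by $(\Phi_0,w_0,q_0,Z)\in H^5\times H^3\times H^3\times H^1(\Gamma)$.

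**Theorem 1.** *Let $\sigma>0$. Every point of $\mathcal D$ has a neighbourhood $\mathcal U$ and a time $T>0$ with the following properties.*

**(a) Existence.** *Each datum in $\mathcal U$ is the initial value of a curve $(\Phi,w,q)\in C([0,T];\mathcal D)$ such that $\Omega_t=\Phi(t,\Omega)$, $u=w\circ\Phi^{-1}$, $p=q\circ\Phi^{-1}$ is a classical solution of (1.1). Moreover,*
$$\partial_t^j(\Phi,w,q)\in C([0,T];H^{5-j}\times H^{3-j}\times H^{3-j}),\qquad j\le2.$$

**(b) Uniqueness.** *Every classical solution with the same initial data coincides with $(\Omega_t,u,p)$ as long as both are defined.*

**(c) Continuous dependence.** *The solution map $\mathcal U\to C([0,T];\mathcal D)$ is continuous.*

The index $3$ is the smallest integer for which $H^k(\Omega)\subset W^{1,\infty}$. No sign condition or additional regularity of the vorticity is required. The data of [4, Theorem 1.1] lie in $\mathcal D$ and the solutions there are classical, so (b) also removes the extra derivative from that uniqueness statement.

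**Theorem 2.** *Let $(\Omega_t,u,p)$ be a classical solution on $[0,T]$ with zero surface tension and $-\partial_np>0$ on $\Gamma_t$. Suppose that $u,p$ extend to $C^3$ functions on $[0,T]\times\mathbb R^3$, with $p$ valued in $I$. Let $d$ be the signed distance to $\Gamma_t$, negative inside, and let $I_0\subset I$ be compact. Then there are $\delta_0,c,C>0$ with the following property.*

*Let $(\tilde\Omega_t,\tilde u,\tilde p)$ be any classical solution on $[0,T]$ with surface tension $\sigma\in(0,1]$ such that $\tilde p\in I_0$ and $\tilde\Omega_t\triangle\Omega_t\subset\{|d|<\delta_0\}$. Put*
$$
\mathcal R(t)=\int_{\tilde\Omega_t}\big(|\tilde u-u|^2+|\tilde p-p|^2\big)+\int_{\tilde\Omega_t\triangle\Omega_t}|d|+\sigma\int_{\tilde\Gamma_t}|\tilde n-\nabla d|^2 .
$$
*Then*
$$c\sigma^2\le\sup_{[0,T]}\mathcal R\le C(\mathcal R(0)+\sigma^2).$$

Theorem 2 requires no uniform bound on derivatives of the capillary solution. It is a stability estimate and does not assert existence of that solution on $[0,T]$. The time in Theorem 1 may depend on $\sigma$.

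### 1.3. Method

We reduce (1.1) to a wave equation for the pressure, coupled to the boundary velocity, and a transport equation for the vorticity. The main observation is that hidden trace regularity for the wave equation, combined with $p=\sigma H$, gives the highest time derivative of the surface an extra half derivative in $L^2_t$. The constant in this gain is *small* on short time intervals. The critical boundary terms can then be treated as perturbations, and no regularization of the equations is needed.

The trace lemma is a variant of estimates going back to Miyatake [13]; see also Tataru [16]. We also borrow the wave–vorticity splitting of [1], harmonic coordinates as in [14], the hyperbolic–elliptic device of [15], and Kato's approach to continuous dependence [9]. Section 6 combines Dafermos's relative energy [5] with the interface functional of Fischer and Hensel [7].

## 2. Preliminaries and a trace lemma

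We write $\|\cdot\|_s$ and $|\cdot|_s$ for the $H^s$ norms on $\Omega$ and $\Gamma$, and $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the corresponding $L^2$ pairings. Except in Theorem 2, $T\le1$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. We abbreviate $L^p(0,T;H^s)$ to $L^pH^s$, and similarly for other spaces. Let
$$
X^s=\bigcap_{j\le2}W^{j,\infty}H^{s-j}(\Omega)\quad(s=2,3),\qquad
\mathcal Y^s=W^{1,\infty}H^s(\Gamma)\cap W^{2,\infty}H^{s-1}(\Gamma)\quad(s=\tfrac32,\tfrac52).
$$

We use the following standard facts.

**(S1) Products.** Above half the dimension, $H^s$ is an algebra and multiplies $H^{s'}$ for $0\le s'\le s$ (for $|s'|\le s$ on $\Gamma$). Also $H^1(\Omega)\cdot H^1(\Omega)\subset L^2(\Omega)$. Hence $X^s$ and $\mathcal Y^s$ are algebras, and composition with smooth functions is Lipschitz on their bounded sets, uniformly in $T$.

**(S2) Elliptic regularity.** Let $A\in H^s(\Omega)$, $s>5/2$, be uniformly positive, and let $1\le j\le s$ be an integer. Weak solutions of $-\operatorname{div}(A\nabla r)=f$, $\nu\cdot A\nabla r=g$ satisfy
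$$\|r\|_{j+1}\le C(\|f\|_{j-1}+|g|_{j-1/2}+\|r\|_0).$$
If $B\in H^{5/2}(\Gamma)$ is uniformly positive, then $1-\operatorname{div}_\Gamma B\nabla:H^{s+1}\to H^{s-1}$ is an isomorphism for $0\le s\le5/2$.

**(S3) Extension and projection** [10, 2]. Harmonic extension $E:H^s(\Gamma)\to H^{s+1/2}(\Omega)$ is bounded for $s\ge-1/2$. The Leray projector $\mathbb P$, whose kernel consists of the gradients, is bounded on each $H^j(\Omega)$, and $\|\mathbb Pv\|_3\le C(\|v\|_0+\|\operatorname{curl}v\|_2)$.

**(S4) Commutators.** If $a$ is bounded and Lipschitz and $\Pi$ is a Fourier multiplier with symbol in $S^0_{1,0}$, then $[a,\Pi]\partial_i$ is bounded on $L^2$, uniformly over bounded sets of symbols [3]. If $J_n$ are time mollifiers and $y\in L^2$, then $\partial_t[J_n,a]y\to0$ in $L^2$, locally in time (Friedrichs's lemma).

Consider the operators
$$
\mathcal Pr=\alpha r_{tt}+2\beta\cdot\nabla r_t-\operatorname{div}(A\nabla r),\qquad \mathcal B\chi=\chi-\operatorname{div}_\Gamma(B\nabla\chi),
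$$
where $A,B$ are symmetric and $\beta\cdot\nu=0$. Writing $\mathbf c=(\alpha,\beta,A)$, we assume
$$
\begin{gathered}
\alpha,A,B\ge M^{-1},\qquad \sup_t\big(\|\mathbf c\|_{11/4}+\|\mathbf c_t\|_{7/4}+|B|_{5/2}+|B_t|_2\big)\le M,\\
\|\mathbf c\|_{X^3}+\|B\|_{\mathcal Y^{5/2}}\le M'.
\end{gathered}\tag{2.1}
$$
Thus $M$ controls the $C^1$ norms of the coefficients. In Sections 2 and 3, $C$ depends only on $M$ and $\Omega$.

If $\mathcal Pr=f$, the conormal derivative $\partial_Ar=\nu\cdot A\nabla r$ is defined by Green's formula:
$$
\langle\partial_Ar,\varphi\rangle=\frac d{dt}(\alpha r_t+2\beta\cdot\nabla r,\varphi)+(A\nabla r,\nabla\varphi)-(f+\alpha_tr_t+2\beta_t\cdot\nabla r,\varphi).\tag{2.2}
$$

**Lemma 2.1.** *Let $r\in CH^1\cap C^1L^2$ satisfy $\mathcal Pr=f\in L^1L^2$, and put*
$$\mathcal N=\sup_t(\|r\|_1+\|r_t\|_0)+\|f\|_{L^1L^2}.$$
*Then $\|\partial_Ar\|_{L^2H^{-1/2}}\le C\mathcal N$. For each $\delta\in(0,1]$ one can write $\partial_t(r|_\Sigma)=r'+r''$, with*
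$$
\|r'\|_{L^2(\Sigma)}\le C_\delta\mathcal N,\qquad \|r''\|_{L^2H^{-1/2}}\le C(T+\delta)^{1/2}\mathcal N.
$$

*Proof.* Extend the coefficients to bounded Lipschitz functions on $\mathbb R^{1+3}$, preserving positivity. The Cauchy problem for $\mathcal P$ is then well-posed in $H^1\times L^2$, in both time directions.

Let $r^s$ be the homogeneous solution with data $(0,\mathbf 1_\Omega f(s)/\alpha(s))$ at time $s$. Then $r-\int_0^tr^s\,ds$ solves the homogeneous equation in $Q$. By (2.2) and $r^s(s)=0$, both traces of the Duhamel integral are the integrals of the corresponding traces of $r^s$. Minkowski's inequality therefore reduces the lemma to the case $f=0$.

In that case, continue $r$ to $[-1,T+1]$ by extending its Cauchy data at $0$ and $T$ to $\mathbb R^3$ and solving the Cauchy problem. Multiply by a time cutoff equal to $1$ on $[0,T]$ and supported in $(-\delta,T+\delta)$. Then localize in space and flatten the boundary. We obtain a function $y$ on $\{x_3>0\}\subset\mathbb R^4$ with
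$$
\|y\|_{H^1}+\|Ly\|_{L^2}\le C_\delta\mathcal N,\qquad \|y|_{x_3=0}\|_{L^2_tH^{1/2}}\le C(T+\delta)^{1/2}\mathcal N.
$$
Here
$$L=\partial_3^2+2l^a\partial_a\partial_3-\gamma^{ab}\partial_a\partial_b,\qquad a,b\in\{0,1,2\},\quad\partial_0=\partial_t,$$
has bounded Lipschitz coefficients, and $\gamma^{00}\ge c>0$. The equation gives $\partial_3^2y\in L^2(\mathbb R_+;H^{-1}(\mathbb R^3))$. Hence $\partial_3y$ is continuous in $x_3\ge0$ with values in $H^{-1/2}(\mathbb R^3)$, with norm at most $C_\delta\mathcal N$.

Put $Y=\partial_3+l^a\partial_a$ and $h^{ab}=\gamma^{ab}+l^al^b$. Up to first-order terms, $L=Y^2-h^{ab}\partial_a\partial_b$. For $v\in H^2$, integrating $Lv\cdot Yv$ by parts gives the Rellich estimate
$$
\int_{x_3=0}\big(|Yv|^2+h^{ab}\partial_av\,\partial_bv\big)\le C\big(\|v\|_{H^1}^2+\|Lv\|_{L^2}^2\big).\tag{2.3}
$$

Let $(\tau,\zeta)$ be dual to $(t,x_1,x_2)$. Choose a multiplier $\Pi$ with even symbol in $S^0_{1,0}$, valued in $[0,1]$, equal to $0$ for $|\tau|\le\Lambda\langle\zeta\rangle$ and to $1$ for $|\tau|\ge2\Lambda\langle\zeta\rangle$. Let $\Pi_n$ be its smooth truncation to frequencies $\lesssim n$.

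Then $v=\Pi_ny$ belongs to $H^2$, and (S4) bounds the right side of (2.3) by $C_\delta\mathcal N^2$, uniformly in $n$. On the boundary, Plancherel's theorem gives $\|(\partial_1,\partial_2)v\|_{L^2}\le\Lambda^{-1}\|\partial_tv\|_{L^2}$. Since $h^{00}\ge c$, a large choice of $\Lambda=\Lambda(M)$ makes the left side of (2.3) control all first derivatives of $v$. Letting $n\to\infty$, we get
$$\|\Pi\nabla_{t,x}y|_{x_3=0}\|_{L^2}\le C_\delta\mathcal N.$$

On the support of $1-\Pi$ we have $\langle(\tau,\zeta)\rangle\le C\langle\zeta\rangle$. Therefore, on the boundary,
$$
\|(1-\Pi)\partial_3y\|_{L^2_tH^{-1/2}}\le C_\delta\mathcal N,\qquad
\|(1-\Pi)\partial_ay\|_{L^2_tH^{-1/2}}\le C(T+\delta)^{1/2}\mathcal N.
$$
Sum over the charts, using $\Pi\partial_ty$ for $r'$ and $(1-\Pi)\partial_ty$ for $r''$. For the conormal derivative, take $\delta=1$ and use that Lipschitz functions multiply $H^{-1/2}$. ∎

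## 3. The linear problem

We study the system $\mathcal L(r,\chi)=F=(f,g,k)$ given by
$$
\mathcal Pr=f\ \text{ in }Q,\qquad \chi_t+\partial_Ar=g,\quad r_t-\mathcal B\chi=k\ \text{ on }\Sigma.\tag{3.1}
$$
Fix a parameter $\varepsilon\in(0,1]$. Let $\mathbb E_0$ consist of the pairs with $(r,r_t,\chi)\in C(H^1(\Omega)\times L^2(\Omega)\times H^1(\Gamma))$ and finite norm
$$
\|(r,\chi)\|_{\mathbb E_0}=\sup_t(\|r\|_1+\|r_t\|_0+|\chi|_1)+\|\chi_t\|_{L^2H^{-1/2}}+\varepsilon^{-1}\|\chi\|_{L^2H^{3/2}}.
$$
Put $\mathbb F_0=L^1L^2\times(L^2H^{1/2})^2$ and $\mathbf F^i=H^i(\Omega)\times H^{i+1/2}(\Gamma)^2$. For $j=1,2$ define, with the sum norms,
$$
\mathbb E_j=\{U\in C(H^{j+1}(\Omega)\times H^{j+3/2}(\Gamma)):U_t\in\mathbb E_{j-1}\},\qquad
\mathbb F_j=\{F\in C\mathbf F^{j-1}:F_t\in\mathbb F_{j-1}\}.
$$

A *$j$-jet* is a list $\mathbf j=(r_0,\dots,r_{j+1};\chi_0,\dots,\chi_j)$ of prescribed initial time derivatives, with
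$$r_i\in H^{j+1-i}(\Omega),\qquad \chi_i\in H^{j+3/2-i}(\Gamma)\ \ (i<j),\qquad\chi_j\in H^1(\Gamma).$$
It is *compatible* if $\partial_t^i(\mathcal L(r,\chi)-F)=0$ holds formally at $t=0$ for $0\le i<j$.

**Proposition 3.1.** *Let $j\in\{0,1,2\}$ and $T\le T_0(\varepsilon,M,M')$. For each $F\in\mathbb F_j$ and each compatible $j$-jet, (3.1) has a unique solution $U\in\mathbb E_j$ with that jet, and*
$$\|U\|_{\mathbb E_j}\le C(\|\mathbf j\|+\|F\|_{\mathbb F_j}).\tag{3.2}$$
*The constant $C$ is independent of $\varepsilon$ and $M'$.*

*Proof for $j=0$.* First let $F$ be smooth. A *weak solution* has $(r,r_t,\chi)\in L^\infty(H^1\times L^2\times H^1)$, satisfies the last equation of (3.1) in distributions, and satisfies (2.2) with $\partial_Ar=g-\chi_t$ for all $\varphi\in H^1(\Omega)$. Weak solutions are weakly continuous in time, because $L^2(\Omega)\times H^1(\Gamma)$ embeds injectively in $H^1(\Omega)'$.

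*Existence.* Use Galerkin's method for $r$, setting $\chi=\mathcal B^{-1}(r_t-k)$ exactly. The mass form $(\alpha\varphi,\varphi)+\langle\mathcal B^{-1}\varphi,\varphi\rangle$ is positive. The pairs $(\varphi,\varphi|_\Gamma)$ are dense in $L^2(\Omega)\times H^{-1}(\Gamma)$, so the initial data can be approximated in the energy norm. Put
$$2\mathcal E=(\alpha r_t,r_t)+(A\nabla r,\nabla r)+\|r\|_0^2+\langle\mathcal B\chi,\chi\rangle.$$
Testing with $r_t$ and using $\beta\cdot\nu=0$ gives
$$
\mathcal E'=(f,r_t)+\langle g,r_t\rangle-\langle k,\chi_t\rangle+O(\mathcal E).\tag{3.3}
$$
Since $|r_t|_{-1}\le C(|\chi|_1+|k|_{-1})$, the derivative of $\mathcal E+\langle k,\chi\rangle$ is bounded by $C_F(1+\mathcal E)$. A weak limit is therefore a weak solution with $\limsup_{t\to0}\mathcal E(t)\le\mathcal E(0)$. In particular, it attains its data strongly.

*Uniqueness and continuity.* Every weak solution satisfies (3.3) in distributions. To see this, mollify the equations in time and test with $\partial_tJ_nr$ times a time cutoff. The commutators with $\alpha$ and $\beta$ tend to zero by Friedrichs's lemma. So do
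$$([J_n,A]\nabla r,\partial_t\nabla J_nr)\quad\text{and}\quad\langle[J_n,B]\nabla\chi,\partial_t\nabla J_n\chi\rangle,$$
after one integration by parts in time. Applying (3.3) to the difference of two solutions, extended by zero to $t<0$, proves uniqueness.

The class of systems (3.1) is invariant under time reversal. By uniqueness, the solution agrees with the forward and backward Galerkin solutions starting at any given time. It is therefore strongly continuous.

*Estimates.* Lemma 2.1 and the second equation of (3.1) give
$$\|r_t|_\Sigma\|_{L^2H^{-1/2}}+\|\chi_t\|_{L^2H^{-1/2}}\le C(\sup\mathcal E^{1/2}+\|F\|_{\mathbb F_0}).$$
Insert this in (3.3). Gronwall's and Young's inequalities bound these norms and $\sup\mathcal E^{1/2}$ by $C\mathcal N_1$, where $\mathcal N_1=\|\mathbf j\|+\|F\|_{\mathbb F_0}$.

Next write $\chi=\mathcal B^{-1}(r'-k)+\mathcal B^{-1}r''$. The first term has norm at most $C_\delta\mathcal N_1$ in $L^2H^2$. The second has norm at most $C(T+\delta)^{1/2}\mathcal N_1$ in $L^2H^{3/2}$. Use this decomposition at frequencies above $\lambda$ on $\Gamma$, and the $L^\infty H^1$ bound at frequencies below $\lambda$. This gives
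$$
\|\chi\|_{L^2H^{3/2}}\le C\big((\lambda T)^{1/2}+C_\delta\lambda^{-1/2}+(T+\delta)^{1/2}\big)\mathcal N_1.
$$
Choosing $\delta$, then $\lambda$, then $T_0$, makes the right side at most $\varepsilon\mathcal N_1$. This proves (3.2). General $F\in\mathbb F_0$ are handled by density.

*Proof for $j=1,2$.* Assume the result for $j-1$. Consider the pairs $(y,\eta)\in\mathbb E_{j-1}$ having the shifted jet $(r_1,\dots;\chi_1,\dots)$. They form a closed affine set. It is nonempty, by the case $j-1$ with a suitable time-independent forcing.

Let $\mathcal A(t):H^1\to(H^1)'$ be the operator of the form $(A\nabla r,\nabla\varphi)+(r,\varphi)$. Regard functions on $\Omega$ and on $\Gamma$ as elements of $(H^1)'$. Given $(y,\eta)$, define $(r,\chi)$ by the elliptic equations
$$
\mathcal Ar=f+g-\alpha y_t-2\beta\cdot\nabla y-\eta+r_0+\int_0^ty,\qquad \mathcal B\chi=y-k.\tag{3.4}
$$
Compatibility gives $(r,\chi)(0)=(r_0,\chi_0)$. By (S2),
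$$
\sup_t(\|r\|_{j+1}+|\chi|_{j+3/2})\le C\big(\|(y,\eta)\|_{\mathbb E_{j-1}}+\|F\|_{C\mathbf F^{j-1}}+\|r_0\|_1\big).\tag{3.5}
$$
Set
$$F^\sharp=F_t-\big(\alpha_ty_t+2\beta_t\cdot\nabla y-\operatorname{div}Y,\ \ \nu\cdot Y,\ \ \operatorname{div}_\Gamma(B_t\nabla\hat\chi)\big).$$
For $j=1$ we take $Y=A_t\nabla r$ and $\hat\chi=\chi$. For $j=2$ we take
$$
Y=A_t(0)\nabla r_0+\int_0^t(A_{tt}\nabla r+A_t\nabla y),\qquad\hat\chi=\chi_0+\int_0^t\eta.
$$

For $j=1$, (S1) shows that $F^\sharp-F_t\in L^\infty\mathbf F^0$. For $j=2$, the initial value of $F^\sharp-F_t$ is bounded in $\mathbf F^0$ by $C\|\mathbf j\|$. Its time derivative lies in $L^\infty\mathbf F^0$, because
$$
\begin{gathered}
\alpha_{tt}y_t,\ \ \alpha_ty_{tt},\ \ \beta_{tt}\cdot\nabla y,\ \ \beta_t\cdot\nabla y_t\in L^2(\Omega),\\
A_{tt}\nabla r,\ \ A_t\nabla y\in H^1(\Omega),\qquad B_{tt}\nabla\hat\chi,\ \ B_t\nabla\eta\in H^{3/2}(\Gamma).
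\end{gathered}\tag{3.6}
$$
In both cases, for small $T$,
$$
\|F^\sharp\|_{\mathbb F_{j-1}}\le C(\|\mathbf j\|+\|F\|_{\mathbb F_j})+C(M,M')T^{1/2}\|(y,\eta)\|_{\mathbb E_{j-1}}.
$$

The shifted jet is compatible with $F^\sharp$. Map $(y,\eta)$ to the solution with this jet and forcing $F^\sharp$. For small $T$, this affine map is a contraction. At its fixed point, differentiate the first equation of (3.4) in $(H^1)'$ and use the weak form of $\mathcal L(y,\eta)=F^\sharp$. The result is
$$
\mathcal A(r_t-y)[\varphi]=(Y-A_t\nabla r,\nabla\varphi).
$$
For $j=1$ the right side vanishes. For $j=2$ we have $Y-A_t\nabla r=\int_0^tA_t\nabla(y-r_t)$, and Gronwall's inequality applies. In both cases $r_t=y$.

The equation $(y-k)_t=\mathcal B\eta+\mathcal B_t\hat\chi$ then gives $\chi_t=\eta$. For $j=1$, compare it with the derivative of $\mathcal B\chi=y-k$. For $j=2$, it reads $(\mathcal B\chi)_t=(\mathcal B\hat\chi)_t$.

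Now (3.4) is exactly (3.1), and (3.5) gives (3.2). ∎

**Lemma 3.2.** *Suppose $(\mathbf c^n,B^n)\to(\mathbf c,B)$ in $CH^{7/4}\times CH^{3/2}$, with (2.1) holding uniformly. For a fixed $0$-jet and fixed $F\in\mathbb F_0$, the corresponding solutions satisfy $U^n\to U$ in $\mathbb E_0$.*

*Proof.* If $U\in\mathbb E_1$, then $\mathcal L^n(U^n-U)=(\mathcal L-\mathcal L^n)U\to0$ in $\mathbb F_0$, and (3.2) applies. By uniform boundedness, it suffices to show that $U\in\mathbb E_1$ for a dense set of data and forcings.

Approximate both by smooth functions, and append $r_2=0$, $\chi_1=0$ to the jet. Compatibility then prescribes only the value $F(0)\in\mathbf F^0$. We can achieve that value by changing $F$ near $t=0$, at arbitrarily small cost in $\mathbb F_0$. Proposition 3.1 with $j=1$ finishes the proof. ∎

## 4. Reformulation

### 4.1. Coordinates and identities

Fix a datum $(\Phi^*,w^*,q^*)\in\mathcal D$. Choose a smooth vector field $\xi$ on $\Gamma$ with $\xi\cdot(\nabla\Phi^*)^{-T}\nu>0$. Choose also a smooth field $\bar u$ on $\overline\Omega$, close to $w^*$ in $H^3$. Both remain fixed when the datum varies.

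For a scalar function $\chi$ on $\Sigma$, set
$$\psi=\int_0^t\chi,\qquad\Phi=\Phi_0+t\bar u+E(\psi\xi).\tag{4.1}$$
Write
$$K=\nabla\Phi,\quad J=\det K,\quad G=K^{-1}K^{-T},\quad\nabla^\Phi=K^{-T}\nabla,\quad N=K^{-T}\nu,\quad\mu=N\cdot\xi.$$
Using a cutoff near $\Gamma$, extend $\mu$ to a smooth positive function of $(x,K)$, defined for $x\in\overline\Omega$ and $K$ near $\nabla\Phi^*(x)$.

Let $b$ be a vector field on $\Omega$ tangent to $\Gamma$, and put
$$D=\partial_t+b\cdot\nabla,\qquad w=D\Phi=\Phi_t+Kb.$$
Then $D$ represents $D_t$ for the velocity $u=w\circ\Phi^{-1}$, and $V=u\cdot n$ holds automatically. Equivalently,
$$\chi=\mu^{-1}N\cdot(w-\bar u),\qquad b=K^{-1}(w-\Phi_t).\tag{4.2}$$

For a function $q$, evaluate $\rho$ and $\kappa$ at $q$. The residuals of the remaining equations in (1.1) are
$$a=\kappa Dq+\operatorname{div}^\Phi w,\qquad e=Dw+\rho^{-1}\nabla^\Phi q,\qquad S=q|_\Gamma-\sigma H.$$
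Define
$$
\alpha=\frac\kappa\mu,\qquad\beta=\frac{\kappa b}\mu,\qquad A=\frac{\rho^{-1}G-\kappa\,b\otimes b}\mu,\qquad B=\sigma(n\cdot\xi)\gamma^{-1},
$$
where $\gamma$ is the metric induced on $\Gamma$ by $\Phi$. With $\Theta=\Phi_{tt}+2(b\cdot\nabla)\Phi_t+b^ib^j\partial_{ij}\Phi$, define $F=(f,g,k)$ by
$$
\begin{aligned}
\mu f={}&\operatorname{tr}\big((\nabla^\Phi w)^2\big)-\kappa'(Dq)^2+\kappa\nabla q\cdot(K^{-1}\Theta+\rho^{-1}G\nabla q)\\
&+\big[\operatorname{div}(\kappa\,b\otimes b)+\rho^{-1}G\nabla\log J+A\nabla\mu\big]\cdot\nabla q,\\
\mu g={}&b\cdot(b\cdot\nabla)\nu-N\cdot(\Theta-\Phi_{tt}),\\
k={}&\sigma H_t-\mathcal B\chi.
\end{aligned}
$$
Finally, let $m=\rho J$ and $v=K^Tw$, and let $h$ be a primitive of $1/\rho$. Then
$$m_t+\operatorname{div}(mb)=ma,\tag{4.3}$$
$$v_t-b\times\operatorname{curl}v=K^Te+\nabla\big(\tfrac12|w|^2-b\cdot v-h(q)\big),\tag{4.4}$$
$$\mathcal L(q,\chi)-F=\Big(\mu^{-1}\big[Da-\rho^{-1}\operatorname{div}^\Phi(\rho e)\big],\ \ \mu^{-1}N\cdot e,\ \ S_t\Big).\tag{4.5}$$

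Identity (4.3) follows from Piola's identity, and (4.4) from applying $D$ to $v_j=\partial_j\Phi\cdot w$. For the first component of (4.5), substitute
$$
\begin{gathered}
\operatorname{div}^\Phi Dw=D\operatorname{div}^\Phi w+\operatorname{tr}\big((\nabla^\Phi w)^2\big),\qquad Dw=\Theta+K\,Db,\\
D^2q=q_{tt}+2b\cdot\nabla q_t+b^ib^j\partial_{ij}q+Db\cdot\nabla q.
\end{gathered}
$$
For the second, use $N\cdot\Phi_{tt}=\mu\chi_t$ and $\nu\cdot Db=-b\cdot(b\cdot\nabla)\nu$. The third is the definition of $k$.

On $\Gamma$ we have $\Phi_t=\bar u+\chi\xi$ and $H=-\gamma^{ab}n\cdot\nabla_{ab}\Phi$. Hence the second derivatives of $\chi$ cancel in $k$, and
$$f=f^0+f^1\cdot\Phi_{tt},\qquad(g,k)=h^0+h^1\cdot\nabla\chi.\tag{4.6}$$
Here the $f^i$ are smooth functions of $(x,q,q_t,\nabla q,b,\nabla b,K,\nabla K,K_t)$, and the $h^i$ are smooth functions of $(x,b,\chi,K,\nabla K)$.

### 4.2. Initial jets

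For a triple with $\mu>0$, the equations $a=0$, $e=0$, (4.1) and (4.2) recursively determine the initial time derivatives
$$
q_j,w_j,b_j\in H^{3-j}(\Omega),\quad\chi_j\in H^{5/2-j}(\Gamma)\quad(j\le2),\qquad q_3\in L^2(\Omega),
$$
and $S_j\in H^{3/2-j}(\Gamma)$ for $j\le2$. By (S1) and (S3), these depend continuously on the triple.

For smooth triples, they are the first coefficients of a formal power series solving $a=0$, $e=0$, $b\cdot\nu=0$. Identities among the coefficients can therefore be computed formally and extended by density. No compatibility condition is needed for this step.

For the fixed datum, $b_0\to0$ in $H^3$ as $\bar u\to w^*$. We fix $\bar u$ so that $A(0)$ is positive definite.

**Lemma 4.1.** *If the triple satisfies (C1), then $S_0=S_1=S_2=0$, and*
$$\chi_0\in H^{7/2},\qquad\chi_1\in H^{5/2},\qquad\chi_2=\lambda Z+\lambda',$$
*where $\lambda,\lambda'\in H^{3/2}(\Gamma)$ and $\lambda>0$. On the set of triples satisfying (C1), the functions $\chi_0,\chi_1,\lambda,\lambda'$ depend continuously on the triple in these norms.*

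*Proof.* All quantities are evaluated at $t=0$. Since $b$ is tangent to $\Gamma$,
$$DS=S_1+b_0\cdot\nabla S_0,\qquad D^2S=S_2+2b_0\cdot\nabla S_1+b_1\cdot\nabla S_0+(b_0\cdot\nabla)^2S_0.$$
Thus (C1) is equivalent to $S_0=S_1=S_2=0$. By (4.5),
$$\mathcal B\chi_0=q_1-k,\qquad\mathcal B\chi_1=q_2-k_t+\operatorname{div}_\Gamma(B_t\nabla\chi_0).$$
The first right side lies in $H^{3/2}$ and the second in $H^{1/2}$. So (S2) gives the assertions about $\chi_0$ and $\chi_1$. It follows from (4.6) that $g\in H^{5/2}$ and $g_t\in H^{3/2}$.

Again by (4.5),
$$\partial_Aq_0=g-\chi_1\in H^{5/2},\qquad\chi_2=g_t-\nu\cdot A_t\nabla q_0-\partial_Aq_1.$$
Here $\nu\cdot A_t\nabla q_0\in H^{3/2}$ and $q_1=-b_0\cdot\nabla q_0-\kappa^{-1}\operatorname{div}^\Phi w_0$.

The commutator of $\partial_A$ and $b_0\cdot\nabla$ is a vector field with $H^2(\Omega)$ coefficients, and $b_0$ is tangent to $\Gamma$. Hence $\partial_A(b_0\cdot\nabla q_0)\in H^{3/2}(\Gamma)$. Finally, $\partial_A=|N|(\mu\rho)^{-1}\partial_n$. This gives the formula for $\chi_2$ with $\lambda=|N|/(\mu\rho\kappa)$. Every step is continuous in the triple. ∎

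For data in $\mathcal D$, therefore, $\mathbf j=(q_0,\dots,q_3;\chi_0,\chi_1,\chi_2)$ is a $2$-jet depending continuously on the data. We also set $z_j=\mathbb P\,\partial_t^jv(0)\in H^{3-j}$ for $j=0,1$.

## 5. Existence

Choose $\mathcal U$ so small that the jets are bounded on it and all positivity conditions at $t=0$ hold uniformly. We will then choose $M$, $R$, $\varepsilon$ and $T$, in that order.

### 5.1. The fixed-point set

For a datum $\mathbf s\in\mathcal U$, let $\mathcal K(\mathbf s)$ consist of all $W=(q,\chi,z)$ satisfying
$$\|W\|:=\|(q,\chi)\|_{\mathbb E_2}+\|z\|_{X^3}\le R$$
and having the initial derivatives $q_j,\chi_j$ for $j\le2$ and $z_j$ for $j\le1$. In this definition we use essential suprema and do not require time continuity in the top norms. Then $\mathcal K(\mathbf s)$ is convex, and it is compact for uniform convergence.

To see that it is nonempty, choose $\theta_j\in C_c^\infty(\mathbb R)$ equal to $t^j/j!$ near $0$. With $\Lambda=(1-\Delta_\Gamma)^{1/2}$, put
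$$\chi=\sum_{j\le1}\Lambda^{-j}\theta_j(t\Lambda)\chi_j+\Lambda^{-4}\theta_2(t\Lambda^2)\chi_2.$$
For $q$ and $z$, extend the jets to $\mathbb R^3$ and use sums of the first type, with $\Lambda=(1-\Delta)^{1/2}$. The second time derivative of the last term in $\chi$ lies in $CH^1\cap L^2H^2\cap H^1L^2$. Interpolation gives $\|W\|\le C(1+\varepsilon^{-1}T^{1/4})$, which suffices for large $R$ and $T\le\varepsilon^4$.

### 5.2. The coefficients and the forcing

Let $W\in\mathcal K(\mathbf s)$. By (4.1) and (S3),
$$\Phi,\Phi_t\in L^\infty H^4,\quad\Phi_{tt}\in L^\infty H^3,\quad\Phi_{ttt}\in L^\infty H^{3/2},\quad\partial_t^4\Phi\in L^2(Q).\tag{5.1}$$
For $T\le T(R)$, each $\Phi(t)$ is an embedding, $\mu>0$, and $q$ stays in a fixed compact subset of $I$. Also $K,\Phi_t,m\in X^3$ and $K_t,m_t\in X^2$.

Define
$$b=G(z+\nabla\phi)-K^{-1}\Phi_t,$$
where $\phi$ is the mean-zero solution of the Neumann problem
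$$m_t+\operatorname{div}(mb)=\bar a(t)m,\qquad b\cdot\nu=0,\qquad\bar a=\frac{\int_\Omega m_t}{\int_\Omega m}.\tag{5.2}$$
Apply (S2) to this problem and to its first two time derivatives. This gives $\partial_t^j\phi\in L^\infty H^{4-j}$ for $j\le2$, and hence $b\in X^3$. By (4.3) and uniqueness for the Neumann problem, $\bar a(0)=0$, $b(0)=b_0$ and $b_t(0)=b_1$.

We can now form $\mathbf c$, $B$ and $F$ as in Section 4. They satisfy
$$
\begin{gathered}
\|(b,\mathbf c)\|_{X^3}+\|B\|_{\mathcal Y^{5/2}}+\|F_t\|_{L^\infty\mathbf F^1}\le C(R),\\
\|F_{tt}\|_{\mathbb F_0}\le C(R)(\varepsilon+T^{1/2}).
\end{gathered}\tag{5.3}
$$
Indeed, in (4.6) we have $f^i\in X^2$ and $h^i\in\mathcal Y^{3/2}$. With (5.1), this bounds $f_t$ in $L^\infty H^1$ and $f_{tt}$ in $L^2(Q)$. Thus $\|f_{tt}\|_{L^1L^2}\le C(R)T^{1/2}$.

On the boundary, $(g,k)_t$ is bounded in $L^\infty H^{3/2}$, and $(g,k)_{tt}-h^1\cdot\nabla\chi_{tt}$ is bounded in $L^\infty H^{1/2}$. The remaining, critical term obeys
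$$\|h^1\cdot\nabla\chi_{tt}\|_{L^2H^{1/2}}\le C(R)\|\chi_{tt}\|_{L^2H^{3/2}}\le C(R)\varepsilon.$$

All these operations are Lipschitz, by (S1) and (S2). So for $W\in\mathcal K(\mathbf s)$ and $\tilde W\in\mathcal K(\tilde{\mathbf s})$, *the differences of the corresponding quantities satisfy (5.3) with the right sides multiplied by $\|W-\tilde W\|+\|\Phi_0-\tilde\Phi_0\|_5$.*

The initial values and first time derivatives of $b$, $\mathbf c$, $B$ and $F$ depend only on $\mathbf s$. By interpolation, the norms in the first line of (2.1) differ from their initial values by at most $C(R)T^{1/4}$. Hence, for small $T$, (2.1) holds with $M$ *independent of $R$* and with $M'=C(R)$. We may assume that $M$ also bounds $\|b\|_{11/4}+\|b_t\|_{7/4}$. Similarly,
$$\|F\|_{\mathbb F_2}\le C(\mathcal U)+C(R)(\varepsilon+T^{1/2}).$$

### 5.3. The map

By (4.5) and Lemma 4.1, the jet $\mathbf j$ is compatible with these coefficients and this forcing. Let $(q^+,\chi^+)\in\mathbb E_2$ be the solution of $\mathcal L(q^+,\chi^+)=F$ with jet $\mathbf j$.

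Next solve the linear transport equation
$$\omega_t+b\cdot\nabla\omega=\omega\cdot\nabla b-\omega\operatorname{div}b,\qquad\omega(0)=\operatorname{curl}z_0.\tag{5.4}$$
Since $b\in X^3$ is tangent to $\Gamma$, standard transport theory gives a unique solution $\omega\in CH^2$, with $\|\omega(t)\|_2\le Ce^{C(R)t}\|z_0\|_3$. Its divergence solves the continuity equation with zero data, so it vanishes. Thus $\omega_t=\operatorname{curl}(b\times\omega)$.

Put
$$z^+=z_0+\int_0^t\mathbb P(b\times\omega).$$
Then $\mathbb Pz^+=z^+$, $\operatorname{curl}z^+=\omega$, and $z^+_t(0)=z_1$ by (4.4). Moreover,
$$z^+_{tt}=\mathbb P\big(b_t\times\omega+b\times\operatorname{curl}(b\times\omega)\big).\tag{5.5}$$
By (S3), $\|z^+\|_{X^3}\le C(M,\mathcal U)$ for small $T$.

The map $\mathcal TW=(q^+,\chi^+,z^+)$ therefore satisfies
$$\|\mathcal TW\|\le C(M,\mathcal U)+C(R)(\varepsilon+T^{1/2}).$$
Choose $R$ large, then $\varepsilon$ small, then $T$ small. Then $\mathcal T$ maps $\mathcal K(\mathbf s)$ into itself, for every $\mathbf s\in\mathcal U$.

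The map is continuous for uniform convergence, jointly in $(\mathbf s,W)$. Indeed, suppose $\mathbf s^n\to\mathbf s$ and $W^n\to W$ uniformly. By compactness and uniqueness in (5.2), $b^n\to b$ in $C^1(\overline Q)$. By interpolation, the coefficients converge in $C^1$ and the forcings converge uniformly. Every limit point of $\mathcal TW^n$ thus solves the linear problems defining $\mathcal TW$, and equals $\mathcal TW$ by uniqueness of weak solutions.

Schauder's theorem now gives a fixed point $W$.

### 5.4. The fixed point solves the Euler equations

At the fixed point, $v=z+\nabla\phi$. Hence $\mathbb Pv=z$ and $\operatorname{curl}v=\omega$. Applying $\mathbb P$ to (4.4) gives $\mathbb P(K^Te)=0$, so $e=\nabla^\Phi\pi$ for some function $\pi$.

By (4.3) and (5.2), $a=\bar a(t)$. Then (4.5) becomes
$$\operatorname{div}^\Phi(\rho\nabla^\Phi\pi)=\bar a'\rho,\qquad N\cdot\nabla^\Phi\pi=0,\qquad S_t=0.$$
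Integrating the first equation over $\Omega_t$ gives $\bar a'=0$, so $a=0$. Multiplying it by $\pi$ and integrating gives $e=0$. Finally, $S=S_0=0$. Thus (1.1) holds.

Because $W=\mathcal TW$, it is continuous in time in the top norms. By (5.2), $\partial_t^jb$ and $\partial_t^jw$ belong to $CH^{3-j}$ for $j\le2$.

The equation $S=0$ reads
$$
B^{ab}\nabla_{ab}\psi=-q-\sigma\gamma^{ab}n\cdot\big(\nabla_{ab}(\Phi_0+t\bar u)+\psi\nabla_{ab}\xi+2\nabla_a\psi\nabla_b\xi\big).\tag{5.6}
$$
Its right side lies in $CH^{5/2}$. Applying a smooth vector field $Y$ on $\Gamma$ gives $\mathcal B(Y\psi)\in CH^{3/2}$. By (S2), $\psi\in CH^{9/2}$, and so $\Phi\in CH^5$. Sobolev embedding shows that the solution is classical.

At each time, the time derivatives of the solution are the jets of Section 4.2 computed from the triple at that time. Since $S\equiv0$, this triple satisfies (C1). Since $\chi_{tt}\in CH^1$, Lemma 4.1 gives $Z\in CH^1$. This proves Theorem 1(a). ∎

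## 6. Uniqueness and vanishing surface tension

### 6.1. A relative energy inequality

Let $(\Omega_t,u,p)$ be either a solution constructed above or the solution in Theorem 2. In the first case, extend $u,p$ across $\Gamma_t$ by applying a fixed Sobolev extension operator to $\Phi,w,q$. Near $\overline\Omega_t$, the extensions are $C^1$ in $(t,x)$ and bounded in $H^3$, and their time derivatives are bounded in $H^2$.

Let $d$ be the signed distance to $\Gamma_t$ and put $n=\nabla d$. On a sufficiently thin collar $\{|d|\le\delta_0\}$, both $n$ and $\nabla n$ are $C^1$ in $(t,x)$. For our solution, this follows from the inverse function theorem in normal coordinates, since $\Phi\in C_tC_x^3\cap C_t^1C_x^2$.

In this section $D=\partial_t+u\cdot\nabla$ and $\rho=\rho(p)$. Set
$$e=Du+\rho^{-1}\nabla p,\qquad a=\kappa Dp+\operatorname{div}u,\qquad\zeta=Dd,\qquad\theta=\sigma\operatorname{div}n-p.$$
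The residuals $e$ and $a$ vanish in $\Omega_t$. Both $\zeta$ and $\nabla^\top\zeta=(\mathrm{Id}-n\otimes n)\nabla\zeta$ vanish on $\Gamma_t$.

Let $(\tilde\Omega_t,\tilde u,\tilde p)$ be a classical solution with surface tension $\sigma$, such that $\mathcal O_t=\tilde\Omega_t\triangle\Omega_t$ lies in the collar. Put $U=\tilde u-u$.

Let $P$ be the inverse function of $\rho(\cdot)$, and choose $\Psi$ with $\rho\Psi'-\Psi=P$. Then $\Psi''=P'/\rho>0$. Write $\Psi(\tilde\rho|\rho)=\Psi(\tilde\rho)-\Psi(\rho)-\Psi'(\rho)(\tilde\rho-\rho)$, and likewise for $P$. Define
$$
\mathcal H=\int_{\tilde\Omega_t}\Big(\tfrac12\tilde\rho|U|^2+\Psi(\tilde\rho|\rho)\Big),\qquad
\mathcal S=\int_{\tilde\Gamma_t}(1-n\cdot\tilde n),\qquad
\mathcal M=\int(\mathbf 1_{\tilde\Omega_t}-\mathbf 1_{\Omega_t})\theta.
$$

**Lemma 6.1.** *With $C$ depending only on the reference solution and a compact subset of $I$ containing the values of $\tilde p$,*
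$$
(\mathcal H+\sigma\mathcal S+\mathcal M)'\le C(\mathcal H+\sigma\mathcal S)+C\int_{\mathcal O_t}\big(|e|^2+a^2+|\theta|+|D\theta|\big)+\sigma\int_{\tilde\Gamma_t}|\nabla^\top\zeta|^2.\tag{6.1}
$$

*Proof.* We have $\Psi(\tilde\rho|\rho)=\Psi(\tilde\rho)-\tilde\rho\Psi'(\rho)+p$ and $D\Psi'(\rho)=P'(\rho)(a-\operatorname{div}u)$. The transport theorem and the equations give
$$
\begin{aligned}
\mathcal H'={}&-\int_{\tilde\Gamma_t}(\sigma\tilde H-p)\,U\cdot\tilde n\\
&-\int_{\tilde\Omega_t}\Big[\tilde\rho\,U\cdot(U\cdot\nabla)u+P(\tilde\rho|\rho)\operatorname{div}u+\tilde\rho\,U\cdot e+P'(\rho)(\tilde\rho-\rho)a\Big].
\end{aligned}
$$

Next,
$$\mathcal S'=\int_{\tilde\Gamma_t}\big[(\tilde H-\operatorname{div}n)\tilde u\cdot\tilde n-n_t\cdot\tilde n\big].$$
Substitute $\tilde u=U+u$, and use three facts: $\int\tilde H\,u\cdot\tilde n=\int\operatorname{div}_{\tilde\Gamma_t}u$; the flux of $\operatorname{curl}(u\times n)$ through $\tilde\Gamma_t$ vanishes; and $Dn+(\nabla u)^Tn=\nabla\zeta$. With $y=\tilde n-n$, this gives
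$$
\mathcal S'=\int_{\tilde\Gamma_t}(\tilde H-\operatorname{div}n)\,U\cdot\tilde n+\int_{\tilde\Gamma_t}\big[(1-n\cdot\tilde n)\operatorname{div}u-y\cdot(y\cdot\nabla)u-y\cdot\nabla\zeta\big].
$$
Here $|y|^2=2(1-n\cdot\tilde n)$ and $y\cdot\nabla\zeta=y\cdot\nabla^\top\zeta-\frac12|y|^2n\cdot\nabla\zeta$.

Finally,
$$\mathcal M'=\int_{\tilde\Gamma_t}\theta\,U\cdot\tilde n+\int(\mathbf 1_{\tilde\Omega_t}-\mathbf 1_{\Omega_t})(D\theta+\theta\operatorname{div}u).$$
The three terms containing $U\cdot\tilde n$ cancel in the sum. The Cauchy–Schwarz inequality gives (6.1). ∎

### 6.2. Proof of Theorem 1(b)

It suffices to show that solutions which agree at one time, say $t=0$, agree shortly afterwards. For small $t$,
$$\tilde\Gamma_t=\{x+\ell(t,x)n:x\in\Gamma_t\},\qquad\|\ell(t)\|_{C^1}\to0\ \text{ as }t\to0,$$
and $\mathcal S$ is comparable to $\|\nabla\ell\|_{L^2}^2$.

Each of $e$, $a$, $\theta$, $D\theta$ and $\nabla^\top\zeta$ is continuous and vanishes on $\Gamma_t$. Their normal derivatives are bounded by $CY$, where
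$$Y=1+|\nabla\nabla_{t,x}(u,p)|$$
is bounded in $H^1$ of the collar. For $D\theta$, this uses $n\cdot\nabla\operatorname{div}n=-|\nabla n|^2$, which gives, in distributions,
$$n\cdot\nabla D\operatorname{div}n=-D|\nabla n|^2+[n\cdot\nabla,D]\operatorname{div}n\in L^\infty.$$

Let $Y_*(x)=\sup_{|s|\le\delta_0}Y(x+sn)$ for $x\in\Gamma_t$. Then
$$\|Y_*\|_{L^4(\Gamma_t)}^4\le C\int(Y^4+Y^3|\nabla Y|)\le C\|Y\|_{H^1}^4.$$
The last two integrals in (6.1) are consequently at most
$$C\int_{\Gamma_t}\ell^2Y_*^2\le C\|\ell\|_{L^4}^2\le C(\|\ell\|_{L^2}^2+\mathcal S).$$
Also $|\mathcal M|\le C\|\ell\|_{L^2}^2$. Thus $\mathcal G=\mathcal H+\sigma\mathcal S+\|\ell\|_{L^2}^2$ satisfies
$$\mathcal G(t)\le C\|\ell(t)\|_{L^2}^2+C\int_0^t\mathcal G.\tag{6.2}$$

We control the first term on the right by conservation of mass. For $\varphi\in C_c^1(\mathbb R^3)$,
$$
\Big|\int(\tilde\rho\mathbf 1_{\tilde\Omega_t}-\rho\mathbf 1_{\Omega_t})\varphi\Big|
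=\Big|\int_0^t\!\!\int(\tilde\rho\tilde u\mathbf 1_{\tilde\Omega}-\rho u\mathbf 1_{\Omega})\cdot\nabla\varphi\Big|
\le C\|\nabla\varphi\|_\infty\int_0^t\mathcal G^{1/2}.
$$
Fix $\eta\in(0,\delta_0/2)$, and restrict to times for which $|\ell|\le\eta$. Given $\varphi_0$ with $\|\varphi_0\|_{C^1(\Gamma_t)}\le1$, define $\varphi$ by
$$(\rho\varphi)(x+sn)=\varphi_0(x)\vartheta(s/\eta),$$
where $\vartheta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Then $\|\varphi\|_{L^2}\le C\eta^{1/2}$, and
$$\int(\mathbf 1_{\tilde\Omega_t}-\mathbf 1_{\Omega_t})\rho\varphi=\int_{\Gamma_t}\varphi_0\ell+O(\|\ell\|_{L^2}^2).$$
Since $|\int_{\tilde\Omega_t}(\tilde\rho-\rho)\varphi|\le C\eta^{1/2}\mathcal H^{1/2}$, we obtain
$$\|\ell(t)\|_{(C^1)'}\le C\eta^{1/2}\mathcal G(t)^{1/2}+C\eta^{-1}\int_0^t\mathcal G^{1/2}.$$

Now use the interpolation inequality $\|\ell\|_{L^2}\le\eta'\|\ell\|_{H^1}+C_{\eta'}\|\ell\|_{(C^1)'}$. Choosing first $\eta'$ and then $\eta$ small turns (6.2) into $\mathcal G(t)\le C\int_0^t\mathcal G$. Hence $\mathcal G=0$ for small $t$. ∎

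### 6.3. Proof of Theorem 2

By the Taylor sign condition, we may choose $\delta_0$ so that $-p/d$ lies between two positive constants in the collar. Since $|\{|d|<s\}|\le Cs$,
$$|\mathcal O_t|^2\le C\int_{\mathcal O_t}|d|.\tag{6.3}$$
Also $\mathcal M=\int_{\mathcal O_t}|p|+O(\sigma|\mathcal O_t|)$. So for a large constant $C_1$, the quantity $\mathcal H+\sigma\mathcal S+\mathcal M+C_1\sigma^2$ is comparable to $\mathcal R+\sigma^2$, uniformly in $\sigma$.

The $C^3$ hypothesis gives
$$|e|+|a|+|\nabla^\top\zeta|\le C|d|,\qquad|\theta|+|D\theta|\le C(|d|+\sigma).$$
By the divergence theorem,
$$
\int_{\tilde\Gamma_t}d^2\le\delta_0^2\mathcal S+\int(\mathbf 1_{\tilde\Omega_t}-\mathbf 1_{\Omega_t})\operatorname{div}(d^2n)\le C\Big(\mathcal S+\int_{\mathcal O_t}|d|\Big).
$$
Together with (6.3), these bounds show that the right side of (6.1) is at most $C(\mathcal R+\sigma^2)$. Gronwall's inequality proves the upper bound.

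For the lower bound, use the virial identity
$$\frac d{dt}\int_{\tilde\Omega_t}\tilde\rho\,\tilde u\cdot x=\int_{\tilde\Omega_t}(\tilde\rho|\tilde u|^2+3\tilde p)-2\sigma|\tilde\Gamma_t|.$$
Subtract the corresponding identity for $(\Omega_t,u,p)$, which has no surface term, and integrate in time. By (6.3),
$$2\sigma\int_0^T|\tilde\Gamma_t|\,dt\le C\sup\mathcal R^{1/2}.$$
Since $\tilde\Omega_t\supset\{d<-\delta_0\}$, the isoperimetric inequality bounds $|\tilde\Gamma_t|$ from below when $\delta_0$ is small. ∎

## 7. Continuous dependence

The fixed point in $\mathcal K(\mathbf s)$ is unique. Indeed, Theorem 1(b) determines $(\Omega_t,u,p)$. Then (4.2) is, for each $x\in\Gamma$, an ordinary differential equation for $\psi(\cdot,x)$ with Lipschitz right side. It determines $\Phi$, and hence $q$, $\chi$ and $z=\mathbb P(K^Tw)$.

Let $\mathbf s^n\to\mathbf s$ in $\mathcal U$, with fixed points $W^n$ and $W$. Compactness, the joint continuity of $\mathcal T$, and uniqueness give $W^n\to W$ uniformly. By interpolation,
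$$(b^n,\mathbf c^n)\to(b,\mathbf c)\ \text{ in }CH^2\cap C^1H^1,\qquad B^n\to B\ \text{ in }CH^{3/2}.$$

Put $\Delta_n=\|W^n-W\|$. Call a sequence *negligible* if it is bounded by
$$C(R)(\varepsilon+T^{1/2})\Delta_n+o(1)\qquad(n\to\infty).$$
We show that $\Delta_n$ itself is negligible.

**Step 1: the highest time derivatives.** Write $U=(q,\chi)$. Let $\mathcal L_t$ and $\mathcal L_{tt}$ be the operators obtained by differentiating the coefficients of $\mathcal L$. Then
$$\mathcal LU_t=F^{(1)}:=F_t-\mathcal L_tU,\qquad\mathcal LU_{tt}=F^{(2)}:=F_{tt}-2\mathcal L_tU_t-\mathcal L_{tt}U.$$
The product bounds (3.6) place $\mathcal L_tU_t$ and $\mathcal L_{tt}U$ in $L^\infty\mathbf F^0$. With the difference form of (5.3), they show that $F^{(2),n}-F^{(2)}$ is negligible in $\mathbb F_0$.

Let $V^n$ solve $\mathcal L^nV^n=F^{(2)}$ with the initial data of $U_{tt}$. Lemma 3.2 gives $V^n\to U_{tt}$ in $\mathbb E_0$. The jets converge, so (3.2) shows that $U^n_{tt}-V^n$ is negligible in $\mathbb E_0$. Hence so is $U^n_{tt}-U_{tt}$.

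**Step 2: spatial derivatives.** We have
$$
\begin{aligned}
\mathcal L^n(U^n_t-U_t)&=F^{(1),n}-F^{(1)}-(\mathcal L^n-\mathcal L)U_t,\\
\mathcal L^n(U^n-U)&=F^n-F-(\mathcal L^n-\mathcal L)U.
\end{aligned}
$$
Integrate in time from $t=0$, using (3.6) and the difference form of (5.3). This shows that $F^{(1),n}-F^{(1)}$, $F^n-F$ and $B^n-B$ are negligible in $C\mathbf F^0$, $C\mathbf F^1$ and $CH^{5/2}$, respectively.

The two right sides above are therefore negligible in $C\mathbf F^0$ and $C\mathbf F^1$. Apply the elliptic estimate (3.5), first with $j=1$ to $U_t^n-U_t$, and then with $j=2$ to $U^n-U$. It follows that $\|U^n-U\|_{\mathbb E_2}$ is negligible.

**Step 3: vorticity.** By (5.4), the derivatives of $\omega$ of order at most two solve transport equations along $b$. Their sources are bounded bilinear functions of $(b,\omega)\in H^3\times H^2$, with values in $L^2$. The differences of these sources are negligible in $L^1L^2$.

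The solution operators of $\partial_t+b^n\cdot\nabla$ are uniformly bounded from $L^2\times L^1L^2$ to $CL^2$. They converge strongly, as one checks on $C^1$ data and sources. Arguing as in Step 1, $\omega^n-\omega$ is negligible in $CH^2$. By (S3) and (5.5), $z^n-z$ is negligible in $X^3$.

**Conclusion.** We have proved
$$\Delta_n\le C(R)(\varepsilon+T^{1/2})\Delta_n+o(1).$$
We may choose $\varepsilon$ and $T$ in Section 5 so that $C(R)(\varepsilon+T^{1/2})\le\frac12$. Then $\Delta_n\to0$.

The difference form of (5.3) now gives $(w^n,q^n)\to(w,q)$ in $CH^3$. Equation (5.6) gives $\Phi^n\to\Phi$ in $CH^5$. Finally, Lemma 4.1 and the convergence $\chi^n_{tt}\to\chi_{tt}$ in $CH^1$ give $Z^n\to Z$ in $CH^1$. This proves Theorem 1(c). ∎
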